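\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\ofo}{ofo}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\id}{id}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}

\begin{document}

\title[Functions with a unique identification minor]{Reconstructible and nonreconstructible functions with a unique identification minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reconstruction of functions on a $k$-element set from their identification minors. For $k\geq 3$, all $n$-ary functions determined by the order of first occurrence are reconstructible if and only if $n\geq\max(k+3,2k-2)$. This settles a question of Lehtonen. Functions determined by content and singletons, which include the totally symmetric functions, are reconstructible when the arity is large. In contrast, for every $k\geq3$ there are nonreconstructible $2$-transitive functions of arbitrarily large arity. We also construct functions with a unique identification minor that lie outside these three classes.
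\end{abstract}

\maketitle

\section{Introduction}

A reconstruction problem asks whether an object is determined by the collection of its one-step simplifications. The model is the conjecture of Kelly and Ulam on the vertex-deleted subgraphs of a graph \cite{Kelly,Ulam}. Lehtonen \cite{L} posed the analogous problem for a function $f\colon A^n\to B$, where $|A|=k$ and the simplifications are the minors obtained by identifying two arguments. He proved that totally symmetric functions are reconstructible when $n\geq k+2$ (see also \cite{Lsym}), and he later treated affine functions \cite{Laff}. Couceiro, Lehtonen and Sch\"olzel \cite{CLS} showed that, in general, large arity does not guarantee reconstructibility.

The paper \cite{L} concentrates on functions whose identification minors are all equivalent. Three classes of such functions of unbounded arity are known: the $2$-set-transitive functions \cite{BCP,L}, the functions determined by the order of first occurrence \cite{L,Luni}, and the functions determined by content and singletons \cite{Lcs}. For the second class, Lehtonen proved that two \emph{members of the class} with the same deck are equivalent, provided that $n\geq k+2$ for $k\equiv1,2\pmod 4$ and $n\geq k+3$ for $k\equiv 0,3\pmod4$. He asked whether these functions are in fact reconstructible in that range \cite[Question~8.3]{L}. He proved this for $k=2$, and for the functions that depend only on one argument and on the set of entries. We know of no later progress on the question.

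For every $k\geq3$ and each of the three classes, we decide whether all its members of large arity are reconstructible.
\begin{enumerate}
\item All $n$-ary functions determined by the order of first occurrence are reconstructible if and only if $n\geq\max(k+3,2k-2)$ (Theorem~\ref{thm:threshold}). Thus Lehtonen's question has a positive answer for $k\leq4$ and a negative answer for every $k\geq5$. For $n\geq k+3$ we also determine exactly which of these functions are reconstructible (Theorem~\ref{thm:criterion}).
\item Functions determined by content and singletons are reconstructible when $n$ is large in terms of $k$ (Theorem~\ref{thm:cs}). For such $n$, this extends the theorem on totally symmetric functions.
\item That theorem does not extend to $2$-set-transitive functions. There are nonreconstructible $2$-transitive functions of arity $2^d$ for every $d\geq4$ (Theorem~\ref{thm:2trans}).
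\end{enumerate}
It is left open in \cite{Lcs} whether there are further functions with a unique identification minor. We give examples of arity $3^d$ for every $d\geq2$ (Proposition~\ref{prop:new}). We do not settle the case of $2$-set-transitive functions with $k=2$, and our bound in (2) is not explicit.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:groups} describes the invariance groups of functions determined by the order of first occurrence, and Section~\ref{sec:ofo} uses them to prove (1). Sections~\ref{sec:cs} and~\ref{sec:2trans} contain the proofs of (2) and (3). The new examples and the remaining questions are in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General}
Throughout, $A$ is a finite set of $k\geq2$ \emph{letters}, and $B$ is a set containing two distinct elements $0$ and $1$. We write $[a,b]$ for an interval of integers and $[n]$ for $[1,n]$. The symmetric groups on $[n]$ and on $[a,b]$ are $\Sigma_n$ and $\Sigma[a,b]$, and $\tau_p$ is the transposition $(p\;\,p+1)$. Tuples are maps, and juxtaposition denotes composition from right to left. A \emph{couple} is a $2$-element set.

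\subsection{Functions and identification minors}
We index the arguments of an $n$-ary function $f\colon A^X\to B$ by any $n$-element set $X$. Two functions of the same arity are \emph{equivalent}, written $f\equiv g$, if they differ by a bijection between their index sets. The \emph{invariance group} of $f$ consists of the permutations $\pi$ of $X$ with $f(a\pi)=f(a)$ for all $a$. We call $f$ \emph{$2$-transitive} or \emph{$2$-set-transitive} if this group is transitive on ordered pairs of distinct points or on couples, respectively.

For a couple $I\subseteq X$, let $X/I$ be the partition of $X$ whose only nonsingleton block is $I$. The \emph{identification minor} $f_I$ is the restriction of $f$ to the tuples that are constant on $I$, regarded as a function on $A^{X/I}$. The \emph{deck} of $f$ is the multiset of the equivalence classes of the $f_I$. An $n$-ary function with the same deck is a \emph{reconstruction} of $f$, and $f$ is \emph{reconstructible} if all its reconstructions are equivalent to it. If all the $f_I$ are equivalent, then $f$ has a \emph{unique identification minor}. This holds for every $2$-set-transitive function \cite[Proposition~4.4]{L}. Note that if $n>k$, then every tuple is constant on some couple.

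\subsection{Linear orders}
Let $Y$ be a partition of $X$ into $N$ blocks; we identify $X$ with its partition into singletons. An \emph{order} on $Y$ is a bijection $M\colon[N]\to Y$, and $M[p]\subseteq X$ denotes the union of its first $p$ blocks. Two orders $M$ and $M'$ on $Y$ \emph{differ by} the permutation $M^{-1}M'$. They \emph{agree on} a set $R\subseteq[N-1]$ if $M[p]=M'[p]$ for all $p\in R$. This means that they differ by an element of the group generated by the $\tau_p$ with $p\notin R$.

If a couple $K\subseteq X$ meets two blocks of $Y$, then $M/K$ is the order obtained by merging these blocks, the union taking the place of the earlier one. For an order $L$ on $X$ and distinct couples $I$ and $J$, we have $(L/I)/J=(L/J)/I$. We denote this order by $L/IJ$ and its underlying partition by $X/IJ$. The following rules are immediate from the definition, and we use them constantly.

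\begin{fact}\label{fact}
Let $M$ and $K$ be as above, and let $1\leq p<N$.
\begin{enumerate}
\item[(i)] $M[p]\subseteq(M/K)[p]$.
\item[(ii)] If $K\subseteq M[p+1]$, then $(M/K)[p]=M[p+1]$.
\item[(iii)] If $j\in K\setminus M[p]$ and $\bar\jmath$ is the block of $Y$ containing $j$, then $M[p]=(M/K)[p]\setminus\bar\jmath$. In particular, $M[p]=(M/K)[p]$ as soon as one of these two sets is disjoint from $K$.
\item[(iv)] For fixed $K$, the set $(M/K)[p]$ depends only on $M[p]$ and $M[p+1]$, and $(M/K)[1]$ depends only on $M[1]$.
\end{enumerate}
\end{fact}

\section{Invariance groups of functions determined by the order of first occurrence}\label{sec:groups}

Let $A^\sharp$ be the set of words over $A$ without repeated letters. For $a\in A^N$, the word $\ofo(a)\in A^\sharp$ lists the letters of $a$ in the order in which they first occur. Fix a map $\phi\colon A^\sharp\to B$. The functions of the form $\phi\circ\ofo|_{A^N}$ are said to be \emph{determined by the order of first occurrence}. For an order $L$ on an $N$-element set, put
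\[
\phi_L(a)=\phi(\ofo(aL)).
\]
These are the functions equivalent to $\phi\circ\ofo|_{A^N}$, and $(\phi_L)_K=\phi_{L/K}$. Let $G_N$ be the invariance group of $\phi\circ\ofo|_{A^N}$. Then $\phi_L=\phi_{L'}$ if and only if $L$ and $L'$ differ by an element of $G_N$. Put
\[
R_N=\{p\in[N-1]:\tau_p\notin G_N\},\qquad W_N=\langle\tau_p:p\in[N-1]\setminus R_N\rangle\leq G_N .
\]
We show in this section that $G_N=W_N$ for $N>k$, with one exception.

Call a pair $(t,\ell)$ with $1\leq t<\ell\leq k$ \emph{active} if $\phi(w)\neq\phi(w\tau_t)$ for some $w\in A^\sharp$ of length $\ell$.

\begin{lemma}\label{lem:R}
Let $N\geq k$. Then $1\in R_N$ if and only if some pair $(1,\ell)$ is active, and $R_N\setminus\{1\}$ is the union of the intervals $[t,t+N-\ell]$ over the active pairs $(t,\ell)$ with $t\geq2$.
\end{lemma}

\begin{proof}
Exchanging $a_p$ and $a_{p+1}$ alters $\ofo(a)$ only if both are first occurrences. In that case it exchanges the letters in places $t$ and $t+1$ of $\ofo(a)$, where $t-1$ is the number of distinct letters among $a_1,\dots,a_{p-1}$. Given $t$ and a word $w\in A^\sharp$ of length $\ell>t$, there is such a tuple with $\ofo(a)=w$ precisely when $p=t=1$ or $2\leq t\leq p\leq t+N-\ell$.
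\end{proof}

If $\sigma=L^{-1}L'\in\Sigma_N$, then the permutations $(L/K)^{-1}(L'/K)\in\Sigma_{N-1}$ are the \emph{minors} of $\sigma$ (cf.\ \cite{Lperm}). For $N>k$ we have
\begin{equation}\label{eq:minors}
\sigma\in G_N\iff\text{all minors of $\sigma$ belong to $G_{N-1}$}.
\end{equation}
Every minor of $\tau_p$ is the identity, or $\tau_p$ (only if $p\leq N-2$), or $\tau_{p-1}$ (only if $p\geq3$).

The \emph{components} of $\sigma$ are the blocks of the finest partition of $[N]$ into $\sigma$-invariant intervals. For a component $C$, let $\sigma_C$ act as $\sigma$ on $C$ and fix everything else. If $1\notin C$, let $\sigma_C^-$ be its translate, which maps $p-1$ to $\sigma(p)-1$ for $p\in C$. Take $L=\id$ and $L'=\sigma$. Given a component $C=[a,b]\neq\{1\}$, choose a couple $K\subseteq C$ if $a<b$, and $K=\{1,a\}$ if $a=b$. The resulting minor has the form
\begin{equation}\label{eq:mu}
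\mu_C=\gamma_C\prod_{D<C}\sigma_D\prod_{D>C}\sigma_D^-,\qquad\gamma_C\in\Sigma[a,b-1],
\end{equation}
where $D$ runs over the components. Finally, let $\theta_N=\tau_{N-1}\tau_{N-3}\cdots$, the last factor being $\tau_1$ or $\tau_2$.

The permutation $\theta_N$, the partition into components, and the device of comparing two minors all come from \cite[Section~7]{L}. The next lemma is a variant of the computations made there. We prove it in full.

\begin{lemma}\label{lem:generate}
Let $N\geq3$, let $G\leq\Sigma_{N-1}$ contain all minors of $\sigma\in\Sigma_N$, and let $[a,b]$ be a component of $\sigma$.
\begin{enumerate}
\item[(i)] $\Sigma[a,b-1]\leq G$.
\item[(ii)] Assume that $\sigma\neq\theta_N$. If $b<N$, then $\Sigma[a,b]\leq G$. If $a\geq3$, then $\Sigma[a-1,b-1]\leq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation, which follows by conjugation.
\begin{itemize}
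\item[$(*)$] Suppose that $G$ contains the symmetric group on $S$, where $|S|\geq2$, and that $\gamma(S)\setminus S=\{p\}$ for some $\gamma\in G$. Then $G$ contains the symmetric group on $S\cup\{p\}$.
\end{itemize}
Let $L=\id$ and $L'=\sigma$, and write $x\prec y$ if $x$ precedes $y$ in $L'$.

\begin{claim}\label{clm:cycle}
If $x<u$, $u\prec x$, and $v\prec x$ for some $v\leq x+1$, then $G$ contains the cycle $(x\;\,x+1\;\cdots\;u-1)$.
\end{claim}

Indeed, regard the quotients by $\{x,u\}$ and $\{x,v\}$ as orders on $[N]\setminus\{x\}$, naming the merged block $u$ and $v$, respectively. Then $L'/\{x,u\}=L'/\{x,v\}$, so $L/\{x,u\}$ and $L/\{x,v\}$ differ by an element of $G$. The second of these is the natural order, and the first arises from it by moving $u$ from place $u-1$ to place $x$. This proves the claim.

(i) We may assume that $b-a\geq2$. Then $\sigma(b)\neq b$, and $\sigma$ does not exchange $b-1$ and $b$. The inverse of $\sigma$ has the same components, and its minors lie in $G$. Hence we may assume that $\sigma(b)\leq b-2$. Apply the claim with $x=\sigma(b)$, $v=x+1$ and every $u\in[x+2,b]$. The cycles obtained generate $\Sigma[x,b-1]$.

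Call $y$ a \emph{record} if $z\prec y$ for all $z<y$; thus $\sigma(b)$ is a record. Suppose that $\Sigma[y,b-1]\leq G$ for a record $y$ with $a<y\leq b-2$. Let $x$ be the $\prec$-last element of $[y-1]$. It is a record and $x\geq a$. By descending induction, it suffices to show that $\Sigma[x,b-1]\leq G$.

Since $[y-1]$ is not $\sigma$-invariant, some $u\geq y$ satisfies $u\prec x$, and necessarily $y<u\leq b$. If $y>2$, apply the claim with $v=x-1$ when $x>1$ and with $v=2$ when $x=1$. Repeated use of $(*)$ with the inverse of the resulting cycle gives $\Sigma[x,b-1]\leq G$. If $y=2$, then $x=a=1$. A couple in $[b]$ other than $\{1,\sigma(1)\}$ yields a minor that preserves $[b-1]$ and moves $1$, so $(*)$ applies again.

(ii) There is nothing to prove if $a=b$. Let $b-a\geq2$. If $b<N$ and $D$ is the next component, then $\mu_D$ preserves $[a,b]$ and moves $b$. If $a\geq3$ and $D$ is the previous component, then $\mu_D$ preserves $[a-1,b-1]$ and moves $a-1$. So (i) and $(*)$ prove (ii) for all components of size other than $2$.

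Let $C<D$ be consecutive components with $C\neq\{1\}$. By (i), $\gamma_C$ and $\gamma_D$ belong to $G$. Comparing $\mu_C$ and $\mu_D$ in \eqref{eq:mu}, we get
\begin{equation}\label{eq:CD}
(\sigma_D^-)^{-1}\sigma_C\in G .
\end{equation}
Now let $[a',b']$ be the union of a maximal run of consecutive components of size $2$. By \eqref{eq:CD}, $G$ contains $\tau_{p+1}\tau_p$ for $p=a',a'+2,\dots,b'-3$. These elements generate a group that is transitive on $[a',b'-1]$ and fixes all other points.

If $b'<N$, then the next component $D$ has size other than $2$, so $\sigma_D^-\in G$. Then \eqref{eq:CD} gives $\tau_{b'-1}\in G$, and hence $\Sigma[a',b']\leq G$. If $a'\geq3$, then the previous component $C$ satisfies $\sigma_C\in G$. Then \eqref{eq:CD} gives $\tau_{a'-1}\in G$, and hence $\Sigma[a'-1,b'-1]\leq G$. At least one of the two cases occurs, because $\sigma\neq\theta_N$. These inclusions give (ii) for every component in the run.
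\end{proof}

For a component $C=\{q,q+1\}$ of $\theta_N$, write $\lambda_q$ for the minor $\mu_C$. If $N\geq4$, it is an involution. By \eqref{eq:mu},
\begin{equation}\label{eq:lambda}
\text{$\lambda_q\lambda_{q'}$ is a cycle on $[q,q']$, of odd length, whenever $q<q'$},
\end{equation}
since it is a product of $\tau_q,\dots,\tau_{q'-1}$, each taken once. Moreover, if $L'=L\theta_N$ and the later in $L$ of the two elements of $K$ is in place $q$ or $q+1$, then $L/K$ and $L'/K$ differ by $\lambda_q$ (cf.\ \cite[Lemma~7.4]{L}).

\begin{proposition}\label{prop:groups}
Let $N>k$. Then $G_N=W_N$, unless $N=k+1\geq6$, the group $W_N$ is trivial, and $G_N=\{\id,\theta_N\}$.
\end{proposition}

\begin{proof}
Let $\sigma\in G_N\setminus\{\theta_N\}$, and let $p$ and $p+1$ lie in one component of $\sigma$. By Lemma~\ref{lem:generate}, $G_{N-1}$ contains $\tau_p$ if $p\leq N-2$, and it contains $\tau_{p-1}$ if $p\geq3$. Hence $\tau_p\in G_N$ by \eqref{eq:minors}, and so $\sigma\in W_N$. Thus $G_N\subseteq W_N\cup\{\theta_N\}$.

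Suppose that $G_N\neq W_N$. Then the coset $\theta_NW_N$ has one element, so $W_N$ is trivial and $G_N=\{\id,\theta_N\}$. As $\theta_3=\tau_2$, we have $N\geq4$, and $\tau_{N-1}\notin G_N$ implies $\tau_{N-2}\notin G_{N-1}$. For $N=4,5$ we have $\tau_{N-2}=\lambda_{N-3}\in G_{N-1}$, so $N\geq6$. If $N\geq k+2$, then by the first paragraph the $3$-cycle $\lambda_{N-3}\lambda_{N-1}\in G_{N-1}$ belongs to $W_{N-1}$. It moves $N-1$, so $\tau_{N-2}\in W_{N-1}$, a contradiction.
\end{proof}

\section{The exact threshold for functions determined by the order of first occurrence}\label{sec:ofo}

This section is devoted to the following two results. The set $R_{n-2}$ in the first one can be read off from $\phi$ by Lemma~\ref{lem:R}.

\begin{theorem}\label{thm:criterion}
Let $n\geq k+3$. The function $f=\phi\circ\ofo|_{A^n}$ is reconstructible if and only if $R_{n-2}\setminus\{1\}$ is an interval, possibly empty.
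\end{theorem}

\begin{theorem}\label{thm:threshold}
Let $\nu(2)=4$ and $\nu(k)=\max(k+3,2k-2)$ for $k\geq3$, and let $n\geq2$. All functions $A^n\to B$ determined by the order of first occurrence are reconstructible if and only if $n\geq\nu(k)$.
\end{theorem}

Put $X=[n]$. If $g$ is a reconstruction of $f$, then for each couple $I$ there is an order $L_I$ on $X/I$ with $g_I=\phi_{L_I}$. We first show that these orders are compatible, and then we glue them together.

\begin{lemma}\label{lem:compatible}
Let $n\geq k+3$. For distinct couples $I$ and $J$, the orders $L_I/J$ and $L_J/I$ agree on $R_{n-2}$.
\end{lemma}

\begin{proof}
Put $N=n-2$. Both $\phi_{L_I/J}$ and $\phi_{L_J/I}$ are the restriction of $g$ to the tuples constant on $I$ and on $J$. So the two orders differ by an element of $G_N$, and we are done if $G_N=W_N$. By Proposition~\ref{prop:groups}, we may assume that $N\geq6$ and $G_N=\{\id,\theta_N\}$. Call $I$ and $J$ \emph{twisted} if $L_I/J\neq L_J/I$. We show that this never happens. Components below are those of $\theta_N$.

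Take three distinct couples $I$, $J$, $K$. The orders $L_I$, $L_J$, $L_K$ induce three orders on the partition obtained by merging all three couples. Two of these orders are equal if the corresponding couples are not twisted. Otherwise they differ by $\theta_N$ if the partition has $N$ blocks, and by some $\lambda_q$ if it has $N-1$ blocks. By \eqref{eq:lambda}, a product of three of the $\lambda_q$ is never the identity. Hence the number of twisted pairs among $I,J,K$ is $0$ or $2$, and in the latter case the two differences are equal.

For $J\neq I$, let $e(J)$ be the place in $L_I$ of the later of the two blocks that meet $J$.

\begin{claim}\label{clm:window}
If $J$ and $K$ are both twisted with $I$ and $e(J)<e(K)$, then $e(J)$ and $e(K)-1$ lie in the same component.
\end{claim}

Indeed, merging all three couples leaves $N-1$ blocks. The later block meeting $K$ has place $e(K)-1$ in $L_I/J$, and the later block meeting $J$ has place $e(J)$ in $L_I/K$. The two differences are therefore the $\lambda_q$ belonging to the components of $e(K)-1$ and of $e(J)$. They are equal, so the claim follows from \eqref{eq:lambda}.

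Not being twisted is an equivalence relation, and the disjointness graph on couples is connected. So if some two couples are twisted, then two disjoint couples $I$ and $J$ are twisted. Choose a point in each block of $X/IJ$: in $J$ take the point that comes first in $L_I$, and in $I$ take the point that comes first in $L_J$. The blocks occupying a component $\{q,q+1\}$ are the same in $L_I/J$ and in $L_J/I$, and their chosen points form a couple. Since $N\geq6$, we get at least three such couples. Each is twisted with exactly one of $I$ and $J$. By symmetry, we may assume that two of them, $K$ and $K'$, are twisted with $I$. Let their components be $\{q,q+1\}$ and $\{q',q'+1\}$, where $q'\geq q+2$.

If $e(J)>q+1$, then $e(K)=q+1$ and $e(K')-1\geq q'$. This contradicts the claim for $K$ and $K'$. If $e(J)\leq q+1$, then $e(K')-1=q'+1$. This contradicts the claim for $J$ and $K'$.
\end{proof}

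\begin{lemma}\label{lem:glue}
Let $R$ be $[t,m]$ or $\{1\}\cup[t,m]$, where $2\leq t<m\leq n-3$, and let $R^+=R\cup\{m+1\}$. Let $L_I$ be an order on $X/I$ for each couple $I$, such that $L_I/J$ and $L_J/I$ agree on $R$ whenever $I\neq J$. Then there is an order $L$ on $X$ such that $L/J$ and $L_J$ agree on $R^+$ for every couple $J$.
\end{lemma}

\begin{proof}
\emph{Step 1: there is a couple $I$ that is disjoint from $L_I[m+1]$.}
Take any couple $K_0$, and let $I_0$ consist of one point from each of the last two blocks of $L_{K_0}$. Then $I_0$ is disjoint from
\[
L_{K_0}[m]=(L_{K_0}/I_0)[m]=(L_{I_0}/K_0)[m]\supseteq L_{I_0}[m].
\]
Put $Z=L_{I_0}[m]$, and let $K_1$ be the couple $L_{I_0}[2]$. Since $m-1\in R$, we have $(L_{K_1}/I_0)[m-1]=(L_{I_0}/K_1)[m-1]=Z$. This set is disjoint from $I_0$, so $L_{K_1}[m-1]=Z$. The last two blocks of $L_{K_1}$ are therefore singletons, and they form a couple $I$ disjoint from $L_{K_1}[m]\supseteq Z$.

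We have $L_I[m]=Z$. This is clear if $I=I_0$, and otherwise it follows from $(L_I/I_0)[m]=(L_{I_0}/I)[m]=Z$. Hence $K_1\subseteq L_I[m]$, and
\[
L_I[m+1]=(L_I/K_1)[m]=(L_{K_1}/I)[m]=L_{K_1}[m]
\]
is disjoint from $I$.

\emph{Step 2: the definition of $L$.}
Let $K$ be the couple $L_I[2]$. For $p\in R$, the set $(L_K/I)[p]=(L_I/K)[p]=L_I[p+1]$ is disjoint from $I$, so $L_K[p]=L_I[p+1]$. In particular, $L_K[m+1]=L_I[m+1]\cup\{z\}$ for some point $z$. Let $L$ be any order on $X$ that begins with the first $m+1$ points of $L_I$, in the same order, followed by $z$. The conclusion of the lemma then holds for $J=I$ and for $J=K$.

\emph{Step 3: the other couples.}
Let $J\notin\{I,K\}$. By Step~2, Fact~\ref{fact}(iv) and the hypothesis,
\begin{equation}\label{eq:agree}
\text{$L_J/I$ and $L/IJ$ agree on $R$, and so do $L_J/K$ and $L/JK$.}
\end{equation}
We claim that some $j\in I$ lies outside both $L_J[m]$ and $(L/J)[m]$.

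If $I\cap J=\emptyset$, then both sets are contained in $(L_J/I)[m]=(L/IJ)[m]$. This is a subset of $L[m+1]\cup J$, which is disjoint from $I$. If $I\cap J\neq\emptyset$, let $j$ be the point of $I\setminus J$. Both sets are contained in $(L_J/K)[m]=(L/JK)[m]=(L/J)[m+1]$. Since $J\not\subseteq L[m+1]$, this is again a subset of $L[m+1]\cup J$, which does not contain $j$.

Now \eqref{eq:agree} and Fact~\ref{fact}(iii), applied to the couple $I$, show that $L_J$ and $L/J$ agree on $R$. Consequently $K\subseteq(L/J)[m]=L_J[m]$, and
\[
L_J[m+1]=(L_J/K)[m]=(L/JK)[m]=(L/J)[m+1].\qedhere
\]
\end{proof}

When $R_{n-2}\setminus\{1\}$ has a gap, two different orders can be combined into a new function with the same deck.

\begin{lemma}\label{lem:gap}
Let $n\geq k+2$. If $G_{n-1}=W_{n-1}$ and $R_{n-2}\setminus\{1\}$ is not an interval, then $f=\phi\circ\ofo|_{A^n}$ is not reconstructible.
\end{lemma}

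\begin{proof}
Choose successive elements $p$ and $p'$ of $R_{n-2}$ with $p\geq2$ and $p'\geq p+2$. Let $L$ be the natural order on $X$, and let $L'$ arise from it by exchanging $p+2$ and $p'+1$. Define
\[
g(a)=\begin{cases}\phi_L(a),&\text{if $a_1,\dots,a_{p+1}$ are not pairwise distinct,}\\ \phi_{L'}(a),&\text{otherwise.}\end{cases}
\]
Clearly $g_I=\phi_{L/I}$ for every couple $I\subseteq[p+1]$.

Let $J\not\subseteq[p+1]$ and $I\subseteq[p+1]$ be couples. The orders $L/J$ and $L'/J$ agree on $[p+1]$, while $L/I$ and $L'/I$ agree on $[p',n-2]$. By Fact~\ref{fact}(iv), $L/IJ$ and $L'/IJ$ agree on $[p]\cup[p',n-3]\supseteq R_{n-2}$. Thus $\phi_L$ and $\phi_{L'}$ coincide on the tuples that are constant on $I$ and on $J$. It follows that $g_J=\phi_{L'/J}$. Hence $g$ is a reconstruction of $f$.

Suppose that $g=\phi_M$ for some order $M$. By Lemma~\ref{lem:R}, the set $R_{n-1}$ contains $p$, $p+1$ and $p'$. For $J=\{n-1,n\}$, the orders $M/J$ and $L'/J$ agree on $R_{n-1}$, because $G_{n-1}=W_{n-1}$. As $J$ is disjoint from $L'[p']$, we get $M[p]=[p]$ and $M[p']=L'[p']$. For $I=\{1,2\}$ we then get
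\[
M[p+2]=(M/I)[p+1]=(L/I)[p+1]=[p+2].
\]
So $p+2\in M[p+2]\subseteq M[p']=L'[p']$. This is false, since $p+2$ has place $p'+1$ in $L'$. Therefore $g\not\equiv f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $G_{n-1}=W_{n-1}$ by Proposition~\ref{prop:groups}, so the condition is necessary by Lemma~\ref{lem:gap}.

If $R_{n-2}\subseteq\{1\}$, then by Lemma~\ref{lem:R} the value $f(a)$ depends only on $a_1$ and on the set of letters of $a$. Such functions are reconstructible for $n\geq k+2$ by \cite[Theorem~6.2]{L}.

Now let $R_{n-2}\setminus\{1\}=[t,m]$ be nonempty. Lemma~\ref{lem:R} and $n\geq k+3$ give $t<m$ and $R_{n-1}=R_{n-2}\cup\{m+1\}$. Let $g$ be a reconstruction of $f$, with $g_J=\phi_{L_J}$. By Lemmas~\ref{lem:compatible} and~\ref{lem:glue}, there is an order $L$ such that $L/J$ and $L_J$ agree on $R_{n-1}$ for every $J$. Thus $g_J=(\phi_L)_J$ for every $J$. Since $n>k$, we conclude that $g=\phi_L\equiv f$.
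\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $n\geq\nu(k)$. The case $k=2$ is \cite[Corollary~6.3]{L}, so let $k\geq3$. For an active pair $(t,\ell)$ with $t\geq2$, the interval $[t,t+n-2-\ell]$ begins at or before $k-1$ and ends at or after $n-k\geq k-2$. So it meets $\{k-2,k-1\}$. A union of such intervals is an interval, and Theorem~\ref{thm:criterion} applies.

Now let $n<\nu(k)$ and $A=[k]$. If $n\leq k$, then a constant function can be altered at an injective tuple without changing its deck.

If $n=k+1$, we adapt \cite[Example~3.14]{L}. Let $f$ be the characteristic function of the surjective tuples with $a_1=1$, and let $g$ be that of the surjective tuples in which $1$ occurs twice. Each identification minor of $f$ or $g$ is the characteristic function of the bijective tuples having the letter $1$ in one prescribed place. But $g$ is totally symmetric and $f$ is not.

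If $k\in\{3,4\}$ and $n=k+2$, then \cite[Proposition~8.2]{L} provides two nonequivalent functions, both determined by the order of first occurrence, with the same deck.

There remains the range $k+2\leq n\leq2k-3$, in which $k\geq5$. Let $\phi(w)=1$ if $w$ has length $k$, $\{w_1,w_2\}=\{1,2\}$ and $w_k=k$, and let $\phi(w)=0$ otherwise. The active pairs are $(2,k)$ and $(k-1,k)$. Hence
\[
R_{n-2}=[2,n-k]\cup[k-1,n-3],
\]
and this set omits $k-2$. Since $\tau_1\in W_{n-1}$, Proposition~\ref{prop:groups} gives $G_{n-1}=W_{n-1}$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\section{Functions determined by content and singletons are reconstructible}\label{sec:cs}

The \emph{content} of a tuple is the multiset of its entries, and its \emph{singletons} are the letters that occur exactly once. For an order $L$ on $X$, let $\cs_L(a)=(\mu,w)$, where $\mu$ is the content of $a$ and $w$ lists its singletons in the order given by $L$. We call the pairs of this form \emph{admissible}. A function is \emph{determined by content and singletons} if it has the form $\psi\circ\cs_L$ with $L$ the natural order on $[n]$ \cite{Lcs}. Every totally symmetric function is of this form.

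\begin{theorem}\label{thm:cs}
For every $k$ there is an integer $n_0$ such that every function $A^n\to B$ with $n\geq n_0$ that is determined by content and singletons is reconstructible.
\end{theorem}

We need a theorem of Frasnay. A relational structure is \emph{$p$-monomorphic} if its substructures on $p$ points are all isomorphic. It is \emph{chained} by a linear order $L$ if every $L$-increasing bijection between two subsets is an isomorphism of the induced substructures.

\begin{theorem}[Frasnay \cite{Frasnay}; see also {\cite[Chapter~13]{Fraisse}}]\label{thm:frasnay}
For every finite relational signature there is an integer $p$ such that every sufficiently large finite $p$-monomorphic structure of that signature is chained by some linear order.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
Let $f$ be given by $\psi$, and let $g\colon A^X\to B$ be a reconstruction of $f$. We assume that $n>4k$, so that every content has a letter of multiplicity at least $5$. For each couple $I$ there are a block $q_I\in X/I$ and an order $M_I$ on the other blocks of $X/I$ such that
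\[
g(a)=\psi(\mu_I,w_I)\qquad\text{whenever $a$ is constant on $I$.}
\]
Here $\mu_I$ is the content obtained by counting $q_I$ twice and every other block of $X/I$ once, and $w_I$ lists the letters of multiplicity one in $\mu_I$ in the order given by $M_I$. As in the proof of \cite[Theorem~5.1]{L}, we distinguish whether or not $q_I=I$ for all $I$.

\emph{Case 1: $q_I=\{q\}\neq I$ for some $I$.}
Choose a couple $J$ disjoint from $I\cup\{q\}$. Let $x$ be the block $J$ if $q_J\neq J$, and the block $\{q\}$ if $q_J=J$. Let $D$ be the set of the blocks of $X/IJ$, other than $x$, that meet $I\cup J\cup\{q\}\cup q_J$. For a tuple constant on $I$ and on $J$, the block $x$ is counted once in $\mu_J$ and twice in $\mu_I$. The blocks outside $D\cup\{x\}$ are counted once in both. The blocks in $D$ are counted at most $5$ times in all in $\mu_J$, and hence one time fewer in $\mu_I$.

Let $(\mu,w)$ be admissible, and let the letter $\alpha$ have multiplicity at least $5$ in $\mu$. Put $\alpha$ on all blocks in $D$, and distribute the remaining letters so that $(\mu_J,w_J)=(\mu,w)$. If $w$ is nonempty, we can do this with some letter $\beta$ of $w$ on $x$. If $w$ is empty, we can put any prescribed letter $\beta\neq\alpha$ of $\mu$ on $x$. Evaluating $g$ in two ways gives
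\begin{equation}\label{eq:move}
\psi(\mu,w)=\psi(\mu-\alpha+\beta,w'),
\end{equation}
where $w'$ is shorter than $w$ in the first case and empty in the second.

By \eqref{eq:move} we can remove all singletons without changing the set $S$ of letters or the value of $\psi$. Next fix $\beta\in S$. By \eqref{eq:move} we can reduce every other multiplicity to at most $4$, and then $\beta$ has multiplicity at least $5$. Reading \eqref{eq:move} backwards, with the roles of the two letters exchanged, we can reduce every other multiplicity to $2$. Thus $f(a)$ depends only on the set of letters of $a$. Such a function is reconstructible for $n>k$ by \cite[Proposition~3.10]{L}.

\emph{Case 2: $q_I=I$ for all $I$.}
Now $M_I$ is an order on $X\setminus I$, and $\mu_I$ is the content of $a$. For $1\leq r\leq k-1$, let $H_r$ be the group of all $\pi\in\Sigma_r$ such that $\psi(\mu,w\pi)=\psi(\mu,w)$ for all admissible $(\mu,w)$ with $w$ of length $r$.

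Let $F$ be an $r$-element set disjoint from $I\cup J$. Any such pair $(\mu,w)$ is realised by a tuple that carries $w$ on $F$, in the order $M_I$, and is constant on $I\cup J$. Therefore the restricted orders $M_I|_F$ and $M_J|_F$ differ by an element of $H_r$. We may thus define an $r$-ary relation $\rho_r$ on $X$ as follows: an injective $r$-tuple with range $F$ belongs to $\rho_r$ if it differs from $M_I|_F$ by an element of $H_r$ for one, and hence every, couple $I$ disjoint from $F$.

On $X\setminus I$, the structure $(\rho_1,\dots,\rho_{k-1})$ is defined from $M_I$ by a rule that does not depend on $I$. So it is $p$-monomorphic for every $p\leq n-2$. If $n$ is large in terms of $k$, then by Theorem~\ref{thm:frasnay} it is chained by an order $L$, and also by the reverse of $L$. Fix a couple $I_0$. By the Erd\H{o}s--Szekeres theorem on monotone subsequences, we may assume, after reversing $L$ if necessary, that $L$ and $M_{I_0}$ coincide on some set of $k-1$ points. Then one $L$-increasing $r$-tuple belongs to $\rho_r$, and hence all of them do. Consequently $L|_F$ and $M_I|_F$ differ by an element of $H_r$ whenever $|F|=r$ and $F\cap I=\emptyset$. Taking for $F$ the set of places of the singletons of $a$, we obtain $g(a)=\psi(\cs_L(a))$ for every $a$. Thus $g\equiv f$.
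\end{proof}

\section{$2$-transitive functions need not be reconstructible}\label{sec:2trans}

Total symmetry cannot be weakened to $2$-transitivity, however large the arity. The construction rests on the observation behind pole placement in linear control theory: the characteristic polynomial of a companion matrix can be changed at will by changing a single row.

\begin{theorem}\label{thm:2trans}
Let $k\geq3$ and $d\geq4$, and let $N_d$ be the number of irreducible polynomials of degree $d$ over $\FF_2$. There are at least $N_d/2$ pairwise nonequivalent $2$-transitive functions $A^{2^d}\to\{0,1\}$ with the same deck. In particular, these functions are not reconstructible.
\end{theorem}

\begin{proof}
Assume that $\{0,1,2\}\subseteq A$, and index the arguments by $V=\FF_2^d$. Define $\omega\colon\FF_2^2\to A$ by $\omega(0,0)=\omega(0,1)=0$, $\omega(1,0)=1$ and $\omega(1,1)=2$. For a linear map $T\colon V\to V$, let $\mathcal F_T\subseteq A^V$ be the set of the tuples
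\begin{equation}\label{eq:tuple}
x\mapsto\omega\bigl(\ell(x)+c,\ \ell(Tx)+c'\bigr),
\end{equation}
where $\ell$ is a nonzero linear form on $V$ and $c,c'\in\FF_2$. For an irreducible polynomial $P(t)=t^d+c_1t^{d-1}+\dots+c_d$, the map
\[
T_P(x_1,\dots,x_d)=(c_1x_1+\dots+c_dx_d,\ x_1,\dots,x_{d-1})
\]
has characteristic polynomial $P$. Let $f^P$ be the characteristic function of $\mathcal F_{T_P}$.

\emph{Each $f^P$ is $2$-transitive.} The set $\mathcal F_T$ is invariant under translations and under the invertible linear maps that commute with $T$. The algebra $\FF_2[T_P]$ is a field with $2^d$ elements, and its multiplicative group is transitive on $V\setminus\{0\}$.

\emph{All $f^P$ have the same deck.} Let $e=(1,0,\dots,0)$ and $I=\{0,e\}$. If the tuple \eqref{eq:tuple} is constant on $I$, then $\ell(e)=0$, because $\omega$ determines its first argument. The image of $T_P-T_Q$ lies in $\{0,e\}$, so $\ell T_P=\ell T_Q$ for such $\ell$. Hence $f^P_I=f^Q_I$. Both functions have a unique identification minor, so their decks coincide.

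\emph{If $f^P\equiv f^Q$, then $Q(t)=P(t)$ or $Q(t)=P(t+1)$.} Let $\pi$ be a permutation of $V$ with $\{a\pi:a\in\mathcal F_{T_P}\}=\mathcal F_{T_Q}$. The sets $a^{-1}(0)$ for the tuples $a$ in either family are exactly the affine hyperplanes. So the coordinate functions of $\pi$ are affine, and after composing with a translation we may assume that $\pi$ is linear. Then $\mathcal F_S=\mathcal F_{T_Q}$ for $S=\pi^{-1}T_P\pi$.

For $\ell\neq0$, the tuple $x\mapsto\omega(\ell(x),\ell(Sx))$ thus has the form \eqref{eq:tuple} with $T=T_Q$. Comparing the sets where the value is $0$, we see that the linear form is the same $\ell$ and that $c=0$. So $\ell(S+T_Q)$ is constant on the hyperplane $\ell=1$, and it is therefore a multiple of $\ell$. As this holds for every $\ell$, the map $S+T_Q$ is scalar. Hence $T_Q$ equals $S$ or $S+\id$, as required.

Each equivalence class thus contains at most two of the $f^P$. Finally, $N_d\geq3$ for $d\geq4$.
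\end{proof}

\begin{remark}
Since $N_d\sim2^d/d$, a single deck is shared by at least $(\frac12-o(1))\,n/\log_2n$ nonequivalent $2$-transitive functions of arity $n=2^d$. In particular, in the terminology of \cite{L}, the $2$-transitive functions of large arity do not even form a weakly reconstructible class when $k\geq3$.
\end{remark}

\section{Further functions with a unique identification minor}\label{sec:further}

The three classes considered so far do not exhaust the functions with a unique identification minor. The next example uses the familiar fact that the lexicographic order on a vector space induces a lexicographic order on each subspace.

\begin{proposition}\label{prop:new}
Let $k\geq3$ and $d\geq2$. There is a function $A^{3^d}\to\{0,1\}$ with a unique identification minor that is not $2$-set-transitive and is not equivalent to any function determined by the order of first occurrence or by content and singletons.
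\end{proposition}

\begin{proof}
Assume that $\FF_3\subseteq A$, and index the arguments by $V=\FF_3^d$. Call a nonzero linear form on $V$ \emph{monic} if its first nonzero coefficient is $1$. Let $\mathcal F$ be the set of the tuples $\ell+c$ with $\ell$ monic and $c\in\FF_3$, and let $f$ be its characteristic function.

As $f$ is invariant under translations, it suffices to compare the minors $f_{\{0,v\}}$. The forms that vanish at $v$ have a basis $\ell_1,\dots,\ell_{d-1}$ of monic forms in echelon form. A combination $\sum c_i\ell_i$ is monic if and only if the first nonzero $c_i$ is $1$. Choose a form $\ell_d$ with $\ell_d(v)=1$. The linear bijection $S=(\ell_1,\dots,\ell_d)$ sends $v$ to $e=(0,\dots,0,1)$. The map $a\mapsto aS$ carries the members of $\mathcal F$ constant on $\{0,e\}$ onto those constant on $\{0,v\}$. Hence $f_{\{0,v\}}\equiv f_{\{0,e\}}$.

Let $\pi$ belong to the invariance group of $f$. Its coordinate functions lie in $\mathcal F$, so $\pi$ is affine, and its linear part permutes the monic forms. The form $x_d$ is the only monic $\ell$ such that $\ell+\ell'$ is monic for every monic $\ell'\neq\ell$; for any other $\ell$, take $\ell'=\ell+x_d$. So the linear part of $\pi$ fixes $x_d$, and $\pi$ preserves the set of couples on which $x_d$ is constant. Therefore $f$ is not $2$-set-transitive.

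The members of $\mathcal F$ have no singletons. If $f$ were equivalent to a function determined by content and singletons, it would thus be totally symmetric, which it is not. Finally, with respect to any order, each member of $\mathcal F$ has the same order of first occurrence as some tuple with a singleton, and $f$ vanishes at such a tuple.
\end{proof}

Both of our linear constructions need three letters, and the following question remains open.

\begin{question}
Let $k=2$. Is every $2$-set-transitive function of sufficiently large arity reconstructible?
\end{question}

Our proof of Theorem~\ref{thm:cs} makes no attempt to optimise the bound.

\begin{question}
What is the least admissible value of $n_0$ in Theorem~\ref{thm:cs}?
\end{question}

\end{document}
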